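\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\title{A short proof of the Cherkashin--Kiselev theorem\\ on Johnson-type graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two vectors from $\{-1,0,1\}^n$ with $k$ nonzero coordinates each are adjacent in the graph $J_\pm(n,k,t)$ if their scalar product is $t$. Cherkashin and Kiselev determined the independence number of this graph for odd negative $t$ and large $n$. Their proof uses Reed--Solomon codes, Kleitman's isodiametric inequality and Frankl's description of its extremal families.

We give a short elementary proof which relies on no outside result and works for all $n\geq k4^k$.
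\end{abstract}

\section{Introduction}

Let us fix the notation. A set of vertices of a graph $G$ is \textit{independent} if its members are pairwise nonadjacent, and $\alpha(G)$ is the largest size of such a set. The \textit{support} of a vector is the set of its nonzero coordinates. The vertices of $J_\pm(n,k,t)$ are the vectors from $\{-1,0,1\}^n$ with support of size $k$, and two of them are adjacent if their scalar product equals $t$. Joining all pairs with scalar product at most $t$ gives the graph $K_\pm(n,k,t)$. For $t<-k$ neither graph has edges, so we always assume $t\geq -k$.

The \textit{distance} between sets $F,G\subset[k]$ is $|F\triangle G|$, and the \textit{diameter} of a family is the largest distance between two of its sets. Put
\[
\mathcal K(k,2d):=\{F\subset[k] : |F|\leq d\},\qquad S(k,2d):=|\mathcal K(k,2d)|=\sum_{j=0}^d\binom kj .
\]

\subsection{Known facts}

The results of this subsection are background; our proofs do not use them. The number $S(k,2d)$ enters the problem through the following theorem. The inequality is due to Kleitman and the case of equality to Frankl.

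\begin{theorem}[Kleitman,~\cite{Kl}; Frankl,~\cite{Fr17}]
\label{KF}
Let $k\geq 2d+2$. A family $\mathcal A\subset 2^{[k]}$ of diameter at most $2d$ has at most $S(k,2d)$ members. Equality holds only if $\mathcal A=\{F\triangle C : F\in\mathcal K(k,2d)\}$ for some $C\subset[k]$.
\end{theorem}

Frankl and Kupavskii found the exact answer for $K_\pm(n,k,t)$ and the asymptotic one for $J_\pm(n,k,t)$.

\begin{theorem}[Frankl--Kupavskii,~\cite{FK}]
\label{FKthm}
Fix $k$ and an odd $t$ with $-k\leq t<0$. For $n>n_0(k)$,
\[
\alpha[K_\pm(n,k,t)]=S(k,|t|-1)\binom nk,\qquad
\alpha[J_\pm(n,k,t)]=S(k,|t|-1)\binom nk+O(n^{k-1}).
\]
\end{theorem}

Their exact result depends on shifting the whole family of vectors, which may destroy independence in $J_\pm(n,k,t)$. Cherkashin and Kiselev removed the error term by another route.

\begin{theorem}[Cherkashin--Kiselev,~\cite{CK}]
\label{CKthm}
If $t$ is odd, $-k\leq t<0$ and $n>n_0(k)$, then
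\[
\alpha[J_\pm(n,k,t)]=S(k,|t|-1)\binom nk .
\]
For $t=-1$ it is enough that $n>k2^{k+1}$.
\end{theorem}

They pass, by Katona's averaging lemma~\cite{Ka75}, to the vertices whose supports come from a Reed--Solomon code, and apply both parts of Theorem~\ref{KF} there. We know of no other published proof.

\subsection{Results}

We prove both parts of Theorem~\ref{CKthm} from scratch. For $t=-1$ the bound on $n$ is more than halved.

\begin{theorem}
\label{minusone}
If $n>(k-1)2^k$, then
\[
\alpha[J_\pm(n,k,-1)]=\binom nk .
\]
\end{theorem}

In the general case the bound on $n$ is explicit as well.

\begin{theorem}
\label{main}
Let $t$ be odd, $-k\leq t<0$, and let $n\geq k+(k-|t|)2^{k-1}\binom{k}{|t|}$ (for instance, $n\geq k4^k$). Then
\[
\alpha[J_\pm(n,k,t)]=S(k,|t|-1)\binom nk .
\]
\end{theorem}

\paragraph{Comparison with earlier proofs.}
As in~\cite{FK,CK}, we look at pairs of opposite vectors with $|t|$ nonzero coordinates and show that a surplus on one support forces a deficit on many others. Two observations simplify this plan.

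First, no code is needed. Its role in~\cite{CK} is to make the supports through every $|t|$-set form a sunflower, for all these sets at once. We bound the number of vertices on a support by a \textit{linear} function of two counters. Then every $|t|$-set can be averaged over its own sunflower, and there is nothing to construct. This also avoids the estimates for cross-intersecting families used in~\cite{FK}.

Second, the extremal families of Theorem~\ref{KF} need not be identified. We use only the number of their traces on one set. Compressions do not increase this number, so they never have to be undone. Hence one compression and one induction replace both Kleitman's and Frankl's theorems.

The individual techniques are classical. Lemma~\ref{sunflower} is an averaging argument in the style of Katona~\cite{Ka75}. Our compression combines Kleitman's down-shift~\cite{Kl} with the Erd\H os--Ko--Rado shift~\cite{EKR}. The idea of following traces under compressions is due to Alon~\cite{Al} and Frankl~\cite{Fr83}. The induction in Lemma~\ref{induction} is the usual shifting proof of Katona's union theorem~\cite{Ka64}; a version of it also appears in~\cite{FK}.

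\paragraph{Structure of the paper.}
The auxiliary statements are proved in Section~\ref{tools}. Section~\ref{example} gives the lower bound and Section~\ref{proofs} the upper bounds. Section~\ref{open} mentions two remaining problems.

\section{Tools}
\label{tools}

\subsection{Averaging over sunflowers}
\label{averaging}

Let $1\leq s\leq k$ and let $I$ be an independent set in $J_\pm(n,k,-s)$. For a $k$-set $e\subset[n]$ write $I[e]$ for the set of vertices of $I$ with support $e$.

Following~\cite{CK}, we call a pair $\{x,-x\}\subset\{-1,0,1\}^n$ an \textit{object} if the support of $x$ has size $s$. A vertex \textit{extends} $x$ if it agrees with $x$ on the support of $x$. An object with support inside $e$ is \textit{full} on $e$ if both $x$ and $-x$ have extensions in $I[e]$, and it is \textit{missing} on $e$ if neither has. Let $f(e)$ and $m(e)$ be the numbers of full and missing objects on $e$.

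\begin{lemma}
\label{sunflower}
If $\lambda$ is a positive integer and $n\geq k+\lambda(k-s)$, then
\[
\sum_e \bigl(\lambda f(e)-m(e)\bigr)\leq 0,
\]
where the sum is over all $k$-sets $e\subset[n]$.
\end{lemma}

\begin{proof}
Fix an object $\{x,-x\}$ with support $T$. By the bound on $n$ there are $k$-sets $e_0,\dots,e_\lambda\subset[n]$ with $e_i\cap e_j=T$ for all $i\neq j$. If the object is full on $e_i$, then it is missing on $e_j$ for every $j\neq i$. Indeed, an extension of $\pm x$ in $I[e_j]$ and an extension of $\mp x$ in $I[e_i]$ would have scalar product $-s$. So among $e_0,\dots,e_\lambda$ the object is missing at least $\lambda$ times as often as it is full.

Apply a uniformly random permutation of $[n]\setminus T$ to these sets. Each $e_i$ becomes a uniformly random $k$-set containing $T$. Taking expectations, we see that among all $k$-sets containing $T$ the object is missing at least $\lambda$ times as often as it is full. It remains to sum over the objects.
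\end{proof}

\subsection{Compressions and traces}

Let $\mathcal A\subset2^{[k]}$. The \textit{traces} of $\mathcal A$ on a set $T$ are the distinct sets of the form $F\cap T$, $F\in\mathcal A$.

Let $1\leq j\leq i\leq k$ and $P=\{i,j\}$; thus $P=\{i\}$ when $j=i$. The \textit{$(i,j)$-compression} moves every set $F\in\mathcal A$ such that $i\in F$ and $F\triangle P\notin\mathcal A$ to $F\triangle P$, and keeps the other sets. A family is \textit{compressed} if no compression changes it, that is,
\begin{equation}
\label{compressed}
i\in F\in\mathcal A,\quad j\leq i\qquad\Longrightarrow\qquad F\triangle\{i,j\}\in\mathcal A .
\end{equation}

\begin{lemma}
\label{compression}
Let $T$ be a final segment of $[k]$. For every $\mathcal A\subset2^{[k]}$ there is a compressed family of the same size, with no larger diameter and with no more traces on $T$.
\end{lemma}

\begin{proof}
Moving a set $F$ decreases $\sum_{u\in F}2^u$, so finitely many compressions lead to a compressed family. Thus it suffices to consider one compression. It clearly preserves the size.

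\textit{Diameter.} The distance between $F,G\in\mathcal A$ can change only if exactly one of them, say $F$, moves. If $i\in G$, then $G\triangle P\in\mathcal A$, and the new distance equals the distance between $F$ and $G\triangle P$. If $i\notin G$, then the move removes a disagreement at $i$ and creates at most one, at $j$.

\textit{Traces.} If $i\notin T$, then $P\cap T=\emptyset$ and the traces do not change. If $i\in T$, split the subsets of $T$ into pairs $\{B,\,B\triangle(P\cap T)\}$ with $i\in B$. A move keeps the trace of a set inside its pair, so a pair without traces acquires none. If a pair consists of two traces after the compression, then $B$ is the trace of a set $G$ which contains $i$ and therefore has not moved. Then $G$ and $G\triangle P$ belong to $\mathcal A$, so both traces were present before.
\end{proof}

\subsection{An isodiametric inequality with traces}

Note that $S(2d+1,2d)=4^d$, and that $S(k,2d)=S(k-1,2d)+S(k-1,2d-2)$ for $d\geq1$ by Pascal's rule.

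\begin{lemma}
\label{induction}
Let $k\geq2d+1$ and let $\mathcal A\subset2^{[k]}$ be a compressed family of diameter at most $2d$. Then $|\mathcal A|\leq S(k,2d)$. For $k\geq 2d+2$ equality implies $\mathcal A=\mathcal K(k,2d)$.
\end{lemma}

\begin{proof}
If $d=0$, then $\mathcal A\subset\{\emptyset\}$ by~\eqref{compressed}. If $k=2d+1$, then $\mathcal A$ has at most one set from each of the $4^d$ complementary pairs. For $d\geq1$ and $k\geq2d+2$ we use induction on $k$. The families
\[
\mathcal A_0:=\{F : k\notin F\in\mathcal A\},\qquad \mathcal A_1:=\{F\setminus\{k\} : k\in F\in\mathcal A\}
\]
are compressed in $2^{[k-1]}$ and have diameter at most $2d$. Let $F,G\in\mathcal A_1$. Since $2d<k-1$, there is $j\in[k-1]$ outside $F\triangle G$. By~\eqref{compressed} the set $G\triangle\{j\}$ belongs to $\mathcal A$, and its distance from $F\cup\{k\}\in\mathcal A$ is $|F\triangle G|+2$. So $\mathcal A_1$ has diameter at most $2d-2$, and
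\[
|\mathcal A|=|\mathcal A_0|+|\mathcal A_1|\leq S(k-1,2d)+S(k-1,2d-2)=S(k,2d).
\]

In the case of equality $\mathcal A_1=\mathcal K(k-1,2d-2)$ by induction, as $k-1\geq 2(d-1)+2$. So $\mathcal A$ contains every set of size at most $d$ that contains $k$. By~\eqref{compressed} we may delete $k$ from such a set or exchange it for a new element. This gives all other sets of size at most $d$, hence $\mathcal A=\mathcal K(k,2d)$.
\end{proof}

\begin{corollary}
\label{traces}
Let $\mathcal A\subset2^{[k]}$ have diameter at most $2d$, and let $T\subset[k]$, $|T|=2d+1$. Then $|\mathcal A|\leq S(k,2d)$, and in the case of equality $\mathcal A$ has at least $4^d$ traces on $T$.
\end{corollary}

\begin{proof}
Renumber the elements so that $T$ is a final segment. By Lemma~\ref{compression} we may assume that $\mathcal A$ is compressed. Then Lemma~\ref{induction} gives the bound. In the case of equality either $T=[k]$ and $|\mathcal A|=4^d$, or $\mathcal A=\mathcal K(k,2d)$. Either way there are $4^d$ traces on $T$.
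\end{proof}

\section{Example}
\label{example}

The lower bounds in Theorems~\ref{minusone} and~\ref{main} come from the same construction as in~\cite{FK,CK}.

\begin{example}
\label{ball}
If $t=-(2d+1)$, then $\alpha[J_\pm(n,k,t)]\geq S(k,2d)\binom nk$.
\end{example}

\begin{proof}
Take the vertices with at most $d$ negative coordinates; every support carries $S(k,2d)$ of them. Two such vertices have opposite signs in at most $2d$ coordinates, so their scalar product is at least $-2d>t$.
\end{proof}

\section{Proofs}
\label{proofs}

By Example~\ref{ball} only the upper bounds remain. Put $s:=|t|=2d+1$, fix an independent set $I$ in $J_\pm(n,k,t)$, and keep the notation of Subsection~\ref{averaging}.

\subsection{Proof of Theorem~\ref{minusone}}

Put $\lambda:=2^k-1$. We claim that every $k$-set $e$ satisfies
\[
|I[e]|\leq1+\frac{\lambda f(e)-m(e)}{k}.
\]
If $I[e]$ is empty, then $f(e)=0$ and $m(e)=k$, so both sides vanish. Otherwise $m(e)=0$, and $f(e)$ is the number of coordinates in which $I[e]$ takes both signs. Then $|I[e]|\leq2^{f(e)}\leq1+\lambda f(e)/k$, because $2^y$ is convex on $[0,k]$.

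Now sum over $e$. Since $n\geq (k-1)2^k+1=k+\lambda(k-1)$, Lemma~\ref{sunflower} gives $|I|\leq\binom nk$. \qed

\subsection{Proof of Theorem~\ref{main}}

Let $N:=2^{s-1}\binom ks$ be the number of objects with support inside a given $k$-set, and put $\lambda:=2^{k-s}N=2^{k-1}\binom ks$. We claim that every $k$-set $e$ satisfies
\begin{equation}
\label{local}
|I[e]|\leq S(k,2d)+\frac{\lambda f(e)-m(e)}{N}.
\end{equation}

For each object that is full on $e$, choose one of its two vectors and delete all extensions of this vector from $I[e]$. At most $2^{k-s}f(e)=\lambda f(e)/N$ vertices are deleted. Identify every remaining vertex with the set of its negative coordinates; this gives a family $\mathcal A\subset2^e$. No two remaining vertices are opposite on an $s$-subset of $e$, so $\mathcal A$ has diameter at most $2d$. By Corollary~\ref{traces}, $|\mathcal A|\leq S(k,2d)$.

Suppose that $m(e)>0$, and let $T$ be the support of a missing object. Each of the $4^d$ objects with support $T$ accounts for at most one trace of $\mathcal A$ on $T$, and the missing one accounts for none. So in this case Corollary~\ref{traces} gives $|\mathcal A|\leq S(k,2d)-1$. Since $m(e)\leq N$, we always have $|\mathcal A|\leq S(k,2d)-m(e)/N$, and~\eqref{local} follows.

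Now sum~\eqref{local} over $e$. Since $n\geq k+\lambda(k-s)$, Lemma~\ref{sunflower} gives $|I|\leq S(k,2d)\binom nk$. \qed

\section{Open questions}
\label{open}

\paragraph{The range of $n$.}
For $k=2$ the range in Theorem~\ref{minusone} is best possible: the eight vertices on two disjoint supports form an independent set in $J_\pm(4,2,-1)$, while $\binom42=6$. For $k=3$ the formula already holds when $n\geq7$, see~\cite{CK}. Can the bounds on $n$ in Theorems~\ref{minusone} and~\ref{main} be made polynomial in $k$?

\paragraph{Even negative $t$.}
Here the analogue of Corollary~\ref{traces} fails. For example, the family $\{\emptyset,\{1\}\}\subset 2^{[3]}$ has the largest size among families of diameter $1$, but it has only one trace on $\{2,3\}$. Cherkashin and Kiselev~\cite{CK} asked whether $J_\pm(n,k,t)$ and $K_\pm(n,k,t)$ have equal independence numbers in this case too. According to the recent paper~\cite{LS}, the exact value of $\alpha[J_\pm(n,k,t)]$ for even negative $t$ is not known in general.

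\end{document}
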